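# Residual Weyl symmetry of generalized multifractality in symmetry classes D and DIII

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider generalized multifractality in disordered superconductors of symmetry classes D and DIII, where domain walls of the sigma model are thought to destroy the Weyl symmetry of the scaling exponents. We prove that a subgroup of index two survives. For a link with isotropic local disorder, it is an exact symmetry of the moments of the local density of states at any system size, in any dimension and in any phase. No larger symmetry holds in general. The violation of the remaining reflection is found in closed form: it is a polynomial in the weight times a positively weighted average of the $\mathbb Z_2$ topological index. At the metal-insulator transitions we obtain exact exponents, including $x_{(1,1,1)}=0$ in class D and $x_{(1,1)}=0$ in class DIII, which disagree with published numerical estimates. We also show that a nonzero exponent of the typical density of states excludes every form of generalized parabolicity.

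## I. Introduction

Eigenstates at an Anderson transition fluctuate on all length scales, so that moments of the local density of states (LDOS) scale with a continuum of exponents [1]. Correlations of several eigenstates define a larger family of exponents $x_\lambda$, with $\lambda=(q_1,\dots,q_n)$, known as generalized multifractality [2,3]. The most general exact statement about this family is its Weyl symmetry, derived from the sigma model for classes A, AI, AII, C, and CI [2,4,5]. For a single LDOS, the symmetry also follows microscopically from a uniformly distributed local phase [6–8].

The superconducting classes D and DIII are different. Their sigma-model target spaces have two components, and localization requires domain walls between them [9]. The derivation of Ref. [2] applies only when these walls are absent. Karcher, Gruzberg, and Mirlin [10] constructed the pure-scaling observables for both classes and studied them numerically in two dimensions. They concluded that the Weyl symmetry holds in the thermal metal and fails at the metal-insulator transition, where generalized parabolicity fails as well. Later work likewise restricts the symmetry to systems without domain walls [11]. To our knowledge, no exact Weyl relation between the exponents has been established at these transitions.

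The closest analytical work concerns wires. Gruzberg, Read, and Vishveshwara [12] observed that the radial coordinates of the transfer matrix have a Weyl group of type $D_n$. They identified domain walls with terms that are odd under one further reflection. Altland, Bagrets, and Kamenev [13] found the resulting shift for a one-parameter family of sigma-model eigenvalues. We combine the observation of Ref. [12] with the local averaging of Refs. [6,7] and with Harish-Chandra's theory of spherical functions [14].

Which Weyl relations survive the domain walls? What determines the violation of the others? What follows for parabolicity? Our results are as follows.

1. Permutations combined with an even number of Weyl reflections are exact symmetries of the LDOS moments. There are no other relations valid for all systems.
2. The violation of an odd reflection is given by the exact formula (12).
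3. Every exponent that the full Weyl symmetry would force to vanish does vanish. In class D we also obtain $x_{(1)}=x_{(1/2,-1/2)}\le0$.
4. A quadratic spectrum is necessarily proportional to the Casimir eigenvalue. The multi-parameter parabolicity considered in Ref. [10] is therefore excluded.

The proofs use neither replicas nor the sigma model. All numerical values quoted below come from Ref. [10].

## II. General considerations

### A. Reflection matrix and local density of states

We work at zero energy in a Majorana basis, where all amplitudes are real. We set $m=1$ in class D and $m=2$ in class DIII.

Consider a contact with $mn$ incoming and $mn$ outgoing modes, $n\ge2$. In a network model it is obtained by cutting links. The rest of the system is arbitrary and is described by a real reflection matrix $r$. We assume losses, due to leads or a level broadening $\eta>0$, so that $rr^T<1$. In class DIII, time reversal requires $r=\bar r$, where $\bar X\equiv JX^TJ^{-1}$ and $J=1_n\otimes i\sigma_y$.

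When the contact is closed, the local Green's matrix and the LDOS matrix are

$$Z=\frac{1+r}{1-r},\qquad \nu=\frac{Z+Z^T}{2}=(1-r)^{-1}(1-rr^T)(1-r^T)^{-1}.\tag{1}$$

For a Hamiltonian $H=i\mathcal A$, the matrix $Z$ is the block of $(\eta+\mathcal A)^{-1}$ on $mn$ sites. In terms of eigenstates,

$$\nu_{ij}=\sum_\alpha\frac{\eta}{\eta^2+\epsilon_\alpha^2}\,\psi_\alpha(i)\psi_\alpha^*(j).\tag{2}$$

The local disorder consists of random channel mixers on either side of the observation point:

$$r\to k\cdot r=\begin{cases}O_1rO_2,& k=(O_1,O_2)\in K=\mathrm{SO}(n)\times\mathrm{SO}(n),&\text{D},\\ Or\bar O,& k=O\in K=\mathrm{SO}(2n),&\text{DIII}.\end{cases}\tag{3}$$

We take $k$ to be Haar distributed and independent of $r$. This is the analog of the random link phase of the Chalker-Coddington model. The Haar assumption is relaxed in Sec. II C.

The transformations (3) bring $r$ to the form

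$$r=-\mathrm{diag}(\tanh t_1,\dots,\tanh t_n)\otimes1_m,\qquad |t_1|\le t_2\le\dots\le t_n.\tag{4}$$

The sign $\mathcal Q=\mathrm{sgn}\,t_1$ cannot be removed [12]. It equals $\mathrm{sgn}\det(-r)$ in class D and $\mathrm{sgn}[\mathrm{Pf}(-rJ)/\mathrm{Pf}J]$ in class DIII. This is the topological index of Ref. [15].

### B. Pure-scaling observables

Let $d_j$ be the $m$-th root of the leading $mj\times mj$ principal minor of $\nu$, with $d_0=1$. For $\lambda\in\mathbb R^n$, with trailing zeros omitted from the notation, we define

$$P_\lambda=\prod_{j=1}^n\left(d_j/d_{j-1}\right)^{q_j}.\tag{5}$$

By Eq. (2) and the Cauchy-Binet formula, each minor is a weighted sum of squared Slater determinants. Thus $P_\lambda$ is the LDOS form of the observables of Refs. [2,10]. The scaling dimensions are defined by

$$\mathcal M_\lambda\equiv\langle P_\lambda\rangle\sim L^{-x_\lambda}.\tag{6}$$

Here $L$ is the distance to the leads, or the length at which the level spacing equals $\eta$. Our identities concern $\mathcal M_\lambda$ at finite $L$, and they pass to the exponents whenever these exist. We assume finite moments, which is automatic for $\eta>0$.

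The exponents of eigenfunction moments are expected to be $\Delta_\lambda=x_\lambda-|\lambda|x_{(1)}$, with $|\lambda|=\sum_jq_j$ [10]. We use this scaling relation only in discussing numerical data.

### C. Scaling dimensions and Weyl symmetry

#### 1. The surviving subgroup

We introduce the shifted weights

$$\mu_j=\rho_j-2q_j,\qquad\rho_j=m(j-1),\tag{7}$$

so that $-\rho_j$ are the constants $c_j$ of Ref. [10]. The full Weyl group $W$ permutes the $\mu_j$ and changes their signs. Let $W_+$ be the subgroup with an even number of sign changes, and let $\sigma$ be the reflection $q_1\to-q_1$. Then $W=W_+\cup W_+\sigma$.

Averaging over the mixers first, we have

$$\mathcal M_\lambda=\langle\varphi_\lambda(r)\rangle,\qquad\varphi_\lambda(r)=\int_Kdk\,P_\lambda(k\cdot r).\tag{8}$$

Appendix A shows that $\varphi_\lambda$ is the spherical function, with spectral parameter $\mu$, of $\mathrm{SO}_0(n,n)/K$ in class D and of $\mathrm{SO}(2n,\mathbb C)/K$ in class DIII. The Weyl group of both spaces is $W_+$. By Harish-Chandra's theorem, two spherical functions coincide if and only if their parameters are related by the Weyl group [14, Ch. IV, Thm. 4.3]. This gives our central result:

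$$\mathcal M_{w\lambda}=\mathcal M_\lambda,\qquad x_{w\lambda}=x_\lambda,\qquad w\in W_+ .\tag{9}$$

*Equation (9) holds for every distribution of $r$, and hence at any size, in any dimension, and at any point of the phase diagram.*

If one of the $\mu_j$ vanishes, its sign can be changed freely, and the orbits of $W_+$ and $W$ coincide. This happens for $\lambda=0$, because $\rho_1=0$. Therefore $\mathcal M_\lambda=1$ on the entire orbit of zero under the *full* group.

For $\lambda=(q^l)$, which has $l\le n$ equal entries, we reverse the order and the signs of $\mu_1,\dots,\mu_l$. With $q_*=m(l-1)/2$, this gives

$$x_{(q^l)}=x_{((q_*-q)^l)}\quad(l\text{ even}),\qquad x_{(q_*^l)}=0\quad(\text{all }l).\tag{10}$$

The second identity can also be read as the normalization of the superconducting Poisson kernel [16].

#### 2. Other distributions of local disorder

Suppose that the density of $k$ with respect to Haar measure lies between two positive constants. Since $P_\lambda>0$, each moment changes by a factor bounded uniformly in $L$. The relations between exponents are unchanged.

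The same relations hold for Hamiltonians with Gaussian local disorder. Take a block of $mn$ sites with on-site matrix $V'$, and let $Y$ be the self-energy due to the rest of an arbitrary sample. Attach to it, by unit hopping, a second block with on-site matrix $V$ and no losses. On the attached block,

$$Z=\left[V+(V'+Y)^{-1}\right]^{-1}.\tag{11}$$

In class DIII the hopping is $1_n\otimes\sigma_z$, and we absorb it in $V'$ and $Y$. Let $V$, $V'$, and $Y$ be independent, with $V$ and $V'$ Gaussian, and let the minors be taken in a random orbital basis.

Appendix C proves that the average of $P_\lambda$ at fixed $Y$ lies between two positive multiples of $\varphi_\lambda(Y)$, uniformly in $Y$. Here $\varphi_\lambda$ is viewed as a function of the Green's matrix. The exponents of this Hamiltonian therefore obey Eq. (9) for all real $\lambda$.

### D. Domain walls and the Weyl-odd part

It remains to compare $\lambda$ with $\sigma\lambda$. In Appendix B we derive

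$$\mathcal M_\lambda-\mathcal M_{\sigma\lambda}=2\,\Pi_\lambda\,\Big\langle\mathcal Q\;\tilde\varphi_\lambda(t)\prod_{j=1}^n|\sinh t_j|\Big\rangle,\tag{12}$$

where

$$\Pi_\lambda=\prod_{j=1}^n\frac{\mu_j}{\rho_j+1}=-2C_n\,q_1\prod_{j=2}^n\Big(1-\frac{2q_j}{\rho_j}\Big),\qquad C_n=\prod_{j=2}^n\frac{\rho_j}{\rho_j+1}.\tag{13}$$

The function $\tilde\varphi_\lambda$ is the spherical function, with the same parameter $\mu$, of $\mathrm{SO}_0(n,n+2)/\mathrm{SO}(n)\times\mathrm{SO}(n+2)$ in class D and of $\mathrm{SO}(2n+1,\mathbb C)/\mathrm{SO}(2n+1)$ in class DIII. It is strictly positive for real $\lambda$.

*The whole violation of the Weyl symmetry is thus a bias of the topological index.* Three consequences follow.

- If $\mathcal Q$ has the same value in all samples, then $\mathcal M_\lambda\ne\mathcal M_{\sigma\lambda}$ for every $\lambda$ with $\Pi_\lambda\ne0$.
- A $\pi$ phase shift in the first channel at the observation point reverses $\mathcal Q$ and turns $P_\lambda$ into $P_{\sigma\lambda}$ (Appendix A). The spectrum at such a defect is $x_{\sigma\lambda}$.
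- If this shift is present with probability $1/2$, the full group $W$ is an exact symmetry. This is the mechanism of the O(1) model studied in Ref. [10].

A wire shows that Eq. (9) cannot be improved, even at the level of exponents. Take $\ell$ identical scatterers with transfer matrix in the group $G$ of Appendix A and reflection matrix $r_s$. Separate them by independent mixers and end the wire in an ideal lead. The product formula $\int_K\varphi(gkh)\,dk=\varphi(g)\varphi(h)$ [14, Ch. IV, Prop. 2.2] gives

$$\mathcal M_\lambda=e^{-\ell y_\lambda},\qquad y_\lambda=-\ln\varphi_\lambda(r_s).\tag{14}$$

Each $P_\lambda$ therefore scales purely, whatever the strength of the domain walls. Moreover, $y_\lambda=y_{\lambda'}$ for all scatterers if and only if $\lambda'\in W_+\lambda$.

For a weak scatterer, Eq. (12) yields

$$y_\lambda-y_{\sigma\lambda}=4C_n\,t_1\cdots t_n\;q_1\prod_{j=2}^n\Big(1-\frac{2q_j}{\rho_j}\Big)\left[1+O(|t|^2)\right].\tag{15}$$

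For $\lambda=(q)$ this is linear in $q$, like the domain-wall shift of Ref. [13]. Equation (15) extends that shift to all weights.

### E. Conformal invariance and generalized parabolicity

Let $n\ge3$. Denote by $\lambda_\varepsilon$ the eight weights obtained by multiplying $\mu_1,\mu_2,\mu_3$ by signs $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Equation (9) gives

$$\sum_\varepsilon\varepsilon_1\varepsilon_2\varepsilon_3\,x_{\lambda_\varepsilon}=4\,(x_\lambda-x_{\sigma\lambda}).\tag{16}$$

The left side vanishes for every quadratic polynomial. Hence *any quadratic fit misses one of these eight exponents by at least $|x_\lambda-x_{\sigma\lambda}|/2$.*

In particular, an exactly quadratic spectrum is invariant under all of $W$. Since $x_0=0$, it must have the one-parameter form

$$x_\lambda=-b\sum_jq_j(q_j-\rho_j).\tag{17}$$

The weak and strong forms of generalized parabolicity, distinguished in Ref. [10], are therefore equivalent.

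This leads to a test that needs only a typical value. Define $a_j$ by $\langle\ln(d_j/d_{j-1})\rangle\simeq-a_j\ln L$. Jensen's inequality gives $x_\lambda\le\sum_ja_jq_j$. Under Eq. (17) we would have $-bq^2\le a_1q$ for both signs of $q$, which forces $a_1=0$. Thus *the spectrum is not quadratic whenever the typical LDOS scales with a nonzero power of $L$.*

Under the assumptions of Ref. [3], this also excludes local conformal invariance. Those assumptions have recently been contested [8]. The statement about parabolicity does not depend on them.

## III. Class D

### A. Model and generalities

The natural model is a network with $n$ channels per link and mixers (3). Equation (9) applies to it for arbitrary node parameters. It gives, in particular,

$$x_{(1,1,1)}=0,\qquad x_{(q,q)}=x_{(\frac12-q,\frac12-q)},\qquad x_{(q,1)}=x_{(-q)}.\tag{18}$$

The first two relations are predictions of the full Weyl symmetry that survive. The third replaces the prediction $x_{(q,1)}=x_{(q)}$, and it expresses negative moments of the LDOS through polynomial observables.

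The second relation also covers the one-channel network, provided that the node angles are independent and have a density bounded above and below on the circle. A node is then a random SO(2) matrix, and $\det\nu$ depends on the two mixers only through their product.

### B. Density of states

The element $(\mu_1,\mu_2)\to(-\mu_2,-\mu_1)$ of $W_+$ maps $\lambda=(1)$ to $(\frac12,-\frac12)$. Therefore

$$\langle\nu_{11}\rangle=\Big\langle\frac{\nu_{11}}{\sqrt{d_2}}\Big\rangle=\Big\langle\frac{\nu_{11}+\nu_{22}}{2\sqrt{d_2}}\Big\rangle\ge1.\tag{19}$$

We have used the symmetry between the first two channels and the inequality $d_2\le\nu_{11}\nu_{22}$. The mean LDOS on an isotropic link is thus never below its value for a perfect absorber. For a gapped sample, the required states are bound to the link.

In terms of exponents,

$$x_{(1)}=x_{(1/2,-1/2)}\le\min\{0,\,(a_1-a_2)/2\}.\tag{20}$$

The mean LDOS must therefore diverge as a power of $L$ if $a_2>a_1$. Since the weight $(\frac12,-\frac12)$ has $|\lambda|=0$, Eq. (20) also allows $x_{(1)}$ to be measured from eigenfunctions alone.

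### C. Metal-insulator transition

For the Cho-Fisher model, Ref. [10] reports $\Delta_{(1,1,1)}=1.18$ and $x_{(1)}=-0.85$. This gives $x_{(1,1,1)}=-1.37$, which was attributed to domain walls. The exact value in our models is zero, although they do contain domain walls.

A negative value can also be excluded by an elementary argument, with no mixers or attached blocks. Consider any Hamiltonian in which the three mutual couplings $\mathbf v$ of three sites are independent of all other terms and have a bounded density $p$. Write $Z=(V+Y)^{-1}$ and $\Gamma=(Y+Y^T)/2$, so that $\det\nu=\det\Gamma/\det(V+Y)^2$.

We substitute $V+Y=\Gamma^{1/2}(1+\hat V)\Gamma^{1/2}$, with $\hat V$ antisymmetric. The Jacobian is $\det\Gamma$, and $\det(1+\hat V)=1+|\hat{\mathbf v}|^2$. Hence

$$\mathcal M_{(1,1,1)}\le\|p\|_\infty\int\frac{d^3\hat v}{(1+|\hat{\mathbf v}|^2)^2}=\pi^2\|p\|_\infty.\tag{21}$$

This is a class-D analog of Minami's estimate [17], and it implies $x_{(1,1,1)}\ge0$.

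It also bounds the eigenfunction observable itself. Keeping only the three lowest positive levels in the Cauchy-Binet expansion of $\det\nu$, we obtain

$$\big\langle|\det\psi_\alpha(j)|^2\,\theta(\eta-\epsilon_3)\big\rangle\le8\pi^2\|p\|_\infty\,\eta^3.\tag{22}$$

The Cho-Fisher model has discrete disorder, and the data of Ref. [10] are eigenfunction moments. Our proofs therefore do not apply to those data literally. Either the data, including the conversion from $\Delta_\lambda$ to $x_\lambda$, are not asymptotic, or they describe exponents different from those of the models treated here. We cannot decide between these possibilities. If the reported $\Delta_{(1,1,1)}$ is asymptotic and universal, Eq. (18) gives $x_{(1)}\approx-0.39$.

## IV. Class DIII

### A. Model and generalities

Here the model is a network containing a scatterer with $2n$ incoming modes and scattering matrix $\bar OO$, which belongs to the circular ensemble at fixed Pfaffian. The LDOS is measured between the two factors. Equation (9) gives

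$$x_{(1,1)}=x_{(2,1,1)}=x_{(2,2,2)}=0,\qquad x_{(q,q)}=x_{(1-q,1-q)},\qquad x_{(q,2)}=x_{(-q)}.\tag{23}$$

The last relation replaces $x_{(2,2)}=x_{(2)}$ by $x_{(2,2)}=x_{(-2)}$. The argument leading to Eq. (19) now gives $\langle d_1^2\rangle=\langle d_1^2/d_2\rangle\ge1$, so that $x_{(2)}=x_{(1,-1)}\le0$.

### B. Metal-insulator transition

Reference [10] fits its small-$q$ data by $x_{(q)}\approx1.27q(0.58-q)$, $x_{(q,q)}\approx2.05q(1.04-q)$, and $x_{(q,q,q)}\approx2.1q(1.75-q)$.

In the first fit, the full symmetry would place the second root at zero. That relation is not protected, and it is strongly violated. In the second fit, the protected root is $q=1$, which is reproduced within 4%. In the third, the protected root is $q=2$, and the agreement is poorer. By Sec. II E, a nonzero slope of $x_{(q)}$ at the origin already rules out parabolicity, however good the individual fits appear.

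The integer moments of Ref. [10] give $x_{(1,1)}=0.43$ and $x_{(2,1,1)}=0.20$ instead of zero. No single value of $x_{(1)}$ removes both discrepancies. The same reservations apply as in Sec. III C.

## V. Summary

We have determined how much of the Weyl symmetry remains in classes D and DIII when domain walls are present.

1. The subgroup $W_+$ is exact at finite size for isotropic local disorder, Eq. (9). It constrains the exponents for the other distributions of Sec. II C as well, and it cannot be enlarged.
2. The violation of the odd reflection is the weighted average (12) of the topological index.
3. The exponents at the metal-insulator transitions obey Eqs. (18), (20), and (23).
4. Any violation of the odd reflection implies a violation of generalized parabolicity, with the quantitative bound (16).

Two questions remain open.

1. We have not proved that the Weyl-odd part of $x_\lambda$ is nonzero at the two-dimensional transitions. The evidence for this is numerical [10].
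2. The disagreement with the data for discrete disorder needs an explanation. Since $\mathcal M_{(1,1,1)}=1$ in class D and $\mathcal M_{(1,1)}=1$ in class DIII at every size, networks with mixers provide a calibration free of finite-size corrections.

## Appendix A: The Iwasawa construction

### 1. Identification of the spherical functions

Let $v$ and $u=rv$ be the incoming and outgoing amplitudes, and set $p=v+u$, $s=v-u$. Then

$$p=Zs,\qquad p\cdot s=|v|^2-|u|^2=s^T\nu s.\tag{A1}$$

Transfer matrices are the linear maps of $(p,s)$ that preserve $p\cdot s$. In class DIII they also commute with time reversal, $(p,s)\to(-Jp,Js)$. Their identity component is $G=\mathrm{SO}_0(n,n)$ or $\mathrm{SO}(2n,\mathbb C)$ [12]. It acts on $Z$ by fractional linear maps. The stabilizer of $Z=1$ is $K$, which acts as in Eq. (3).

Let $\mathcal V$ be the space of real antisymmetric $mn\times mn$ matrices, required in class DIII to anticommute with $J$. The allowed Green's matrices are $Z=\nu+V$, with $V\in\mathcal V$ and $\nu>0$. In class DIII, $\nu$ commutes with $J$ and can be viewed as a Hermitian $n\times n$ matrix, with $J$ as the imaginary unit.

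The group $G$ contains the maps $(p,s)\to(bp+V(b^T)^{-1}s,\,(b^T)^{-1}s)$, that is,

$$Z\to bZb^T+V.\tag{A2}$$

Here $b$ is a real $n\times n$ matrix of positive determinant in class D, and an invertible complex one in class DIII.

Restrict $b$ to be lower triangular with positive diagonal. By the Cholesky decomposition, these maps act simply transitively on the allowed $Z$. They form the Iwasawa subgroup $AN$. The group $A$ consists of $b=\mathrm{diag}(e^{h_j})$ with $V=0$, and $N$ consists of the maps for which $b$ has unit diagonal.

Under conjugation by $A$, the entries $b_{ji}$ and $V_{ji}$ with $j>i$ are multiplied by $e^{h_j-h_i}$ and $e^{h_j+h_i}$, respectively. Each entry has $m$ real components. The diagonal blocks $V_{jj}$ vanish, so there are no roots $2h_j$.

The positive restricted roots are thus $h_j\pm h_i$, with multiplicity $m$. This is the root system $D_n$. Its Weyl group is $W_+$, and the half-sum of its positive roots is the vector $\rho$ of Eq. (7).

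Write $\nu=bb^T$ with $b_{jj}=e^{-\xi_j}$. Then $d_j/d_{j-1}=b_{jj}^2$, and hence $P_\lambda=e^{(\mu-\rho)\cdot\xi}$. If $Z=g^{-1}\cdot1$ and $g\in Ke^{H(g)}N$, then $\xi=H(g)$. Equation (8) becomes

$$\varphi_\lambda=\int_Kdk\;e^{(\mu-\rho)\cdot H(gk)},\tag{A3}$$

which is Harish-Chandra's integral for the spherical function. The choice $g=e^t$ gives $Z=\mathrm{diag}(e^{-2t_j})\otimes1_m$, in agreement with Eq. (4).

### 2. The odd reflection

Let $E$ reverse the sign of the first $m$ components. The replacement $r\to Er$ exchanges the corresponding blocks $p_1$ and $s_1$.

Since $V_{11}=0$, we have $p_1=d_1s_1+\sum_{j>1}Z_{1j}s_j$. The new variable is therefore $s'=Bs$, where $B$ is upper triangular with diagonal blocks $(d_1,1,\dots,1)$. Equation (A1) gives $\nu=B^T\nu'B$, and so $d_j'=d_j/d_1^2$ for all $j\ge1$. It follows that

$$P_\lambda(Er)=P_{\sigma\lambda}(r).\tag{A4}$$

In class D, the map $r\to Er$ normalizes $K$ and reverses $t_1$.

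In class DIII we use instead $r\to Dr\bar D$, with $D=\mathrm{diag}(1,-1,1,\dots,1)$. This map preserves time reversal, normalizes $K$, and reverses $t_1$. Since $\bar DE=D$, the matrix $Dr\bar D$ is the conjugate of $Er$ by the diagonal sign matrix $\bar D$. Such a conjugation does not change the minors.

Averaging Eq. (A4) over $K$, we obtain in both classes

$$\varphi_{\sigma\lambda}(t)=\varphi_\lambda(-t_1,t_2,\dots,t_n).\tag{A5}$$

## Appendix B: Derivation of the Weyl-odd part

In this appendix, spherical functions are labeled by $\mu$. With $S=\prod_j\sinh t_j$, we prove that

$$\varphi_\mu-\varphi_{\sigma\mu}=2\Pi_\lambda\,S\,\tilde\varphi_\mu .\tag{B1}$$

Its average is Eq. (12). The conjugation used below is a standard device in the theory of shift operators, and a corresponding decomposition is known for Bessel functions of type $D$ [18].

The radial Laplacian for our root system is

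$$\mathcal L=\sum_j\partial_j^2+m\sum_{i<j}\sum_\pm\coth(t_j\pm t_i)(\partial_j\pm\partial_i).\tag{B2}$$

The spaces that define $\tilde\varphi$ have root system $B_n$. They have the same roots $t_j\pm t_i$ with multiplicity $m$, and additional roots $t_j$ with multiplicity 2. Their Weyl group is $W$, their Weyl vector is $\tilde\rho_j=\rho_j+1$, and their radial Laplacian is $\tilde{\mathcal L}=\mathcal L+2\sum_j\coth t_j\,\partial_j$.

The identity $\sum_\pm\coth(t_j\pm t_i)(\coth t_j\pm\coth t_i)=2$ gives $\mathcal LS=[n+mn(n-1)]S=(\tilde\rho^2-\rho^2)S$. Therefore

$$S^{-1}(\mathcal L+\rho^2)\,S=\tilde{\mathcal L}+\tilde\rho^2.\tag{B3}$$

We use two standard results [14, Ch. IV, Thms. 5.5 and 6.14]. First, for generic $\mu$ and in the positive Weyl chamber,

$$\varphi_\mu=\sum_{w\in W_+}c(w\mu)\,\Phi_{w\mu}.\tag{B4}$$

Here $\Phi_\mu$ is the unique solution of $(\mathcal L+\rho^2)\Phi=\mu^2\Phi$ that equals $e^{(\mu-\rho)\cdot t}$ times a power series, with constant term 1, in the exponentials $e^{-\alpha\cdot t}$ of the simple roots $\alpha$.

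Second, for a reduced root system with multiplicities $m_\alpha$,

$$c(\mu)=\mathrm{const}\prod_{\alpha>0}\frac{\Gamma(\mu_\alpha)}{\Gamma(\mu_\alpha+m_\alpha/2)},\qquad\mu_\alpha=\frac{\mu\cdot\alpha}{\alpha\cdot\alpha}.\tag{B5}$$

Both statements hold for $\tilde\varphi$ as well, with $W$ in place of $W_+$.

Consider the chamber $0<t_1<\dots<t_n$ of $B_n$, which lies inside that of $D_n$. Every positive root of $D_n$ is a positive root of $B_n$. By Eq. (B3), $2^{-n}\Phi_\mu/S$ is thus a series solution of the required form for $\tilde{\mathcal L}$. By uniqueness it equals $\tilde\Phi_\mu$.

Each additional root contributes the factor $\Gamma(\mu_j)/\Gamma(\mu_j+1)$ to Eq. (B5). Hence $\tilde c(\mu)=\mathrm{const}\cdot c(\mu)/\prod_j\mu_j$.

The product $\prod_j\mu_j$ is invariant under $W_+$ and changes sign under $\sigma$. Splitting the expansion of $\tilde\varphi_\mu$ into the two cosets of $W_+$, we find

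$$S\,\tilde\varphi_\mu\prod_j\mu_j=C\,(\varphi_\mu-\varphi_{\sigma\mu}),\tag{B6}$$

with $C$ independent of $\mu$ and $t$. By analyticity, Eq. (B6) holds for all $\mu$ and all real $t$.

To fix $C$, take $\mu=\tilde\rho$, so that $\tilde\varphi_\mu=1$ and all $q_j=-\frac12$. Equation (1) then gives

$$P_\lambda=\det(1-r)^{1/m}\prod_j\cosh t_j.$$

In class D we expand $\det(1-r)$ in exterior powers of $r$. In class DIII we expand $\det(1-r)^{1/2}=\mathrm{Pf}(J-rJ)/\mathrm{Pf}J$ in exterior powers of the two-form $rJ$. The special orthogonal group has invariant vectors only in the lowest and highest exterior degrees. The $K$ average of $\det(1-r)^{1/m}$ is therefore $1+\prod_j\tanh t_j$.

Thus $\varphi_{\tilde\rho}=\prod_j\cosh t_j+S$, and Eq. (A5) gives $\varphi_{\tilde\rho}-\varphi_{\sigma\tilde\rho}=2S$. We conclude that $C=\frac12\prod_j\tilde\rho_j$, which proves Eq. (B1). Positivity of $\tilde\varphi_\mu$ for real $\mu$ follows from its integral representation, the analog of Eq. (A3).

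## Appendix C: Gaussian local disorder

Let $V,V'\in\mathcal V$ be independent, with positive continuous densities $f$ and $f'$ that decay faster than any power. Define the elements of $G$

$$\tau_{V'}Z=Z+V',\qquad\bar\tau_VZ=(V+Z^{-1})^{-1}.$$

The random orbital basis is a Haar-distributed rotation $u\in K_0$, where $K_0=\mathrm{SO}(n)$ in class D and $\mathrm U(n)$ in class DIII. The observable for Eq. (11) is $P_\lambda(gY)$, with $g=u\bar\tau_V\tau_{V'}$.

Writing $g\in AN\,k(g)$, we have

$$P_\lambda(gY)=P_\lambda(g\cdot1)\,P_\lambda(k(g)Y).\tag{C1}$$

The last factor depends only on the class of $k(g)$ in the compact manifold $\mathcal F=M\backslash K$. Here $M\subset K_0$ is the centralizer of $A$ in $K$.

Let $R$ be the parabolic subgroup (A2). Let $\bar R$ be the opposite subgroup, generated by the maps $Z\to bZb^T$ and $\bar\tau_V$. The set $R\bar R$ is open and dense in $G$.

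For fixed $V'$, the map $(Mu,V)\mapsto Mk(g)$ is a diffeomorphism onto an open subset $\mathcal F_{V'}$ of full measure, the image of $R\bar R\tau_{V'}$. Under this map, the invariant measure on $\mathcal F$ is $dk=\mathrm{const}\cdot P_{\lambda_*}(g\cdot1)\,du\,dV$, where $\lambda_*=(\rho_1,\dots,\rho_n)$. This is the standard integration formula for the open Bruhat cell [19, Ch. V, §6]. Hence

$$\langle P_\lambda(gY)\rangle=\int_{\mathcal F}dk\,w(k)\,P_\lambda(kY),\qquad w=\int dV'\,f'(V')\,w_{V'},\tag{C2}$$

where $w_{V'}=\mathrm{const}\cdot f(V)P_{\lambda-\lambda_*}(g\cdot1)$ on $\mathcal F_{V'}$ and $w_{V'}=0$ elsewhere. The weight $w$ does not depend on $Y$. It remains to bound it on both sides.

*Upper bound.* The LDOS matrix of $g\cdot1$ and its inverse are bounded by powers of $1+\|V\|+\|V'\|$. The rapid decay of $f$ gives $w_{V'}\le\mathrm{const}\,(1+\|V'\|)^{\kappa}$ for some $\kappa$. The rapid decay of $f'$ then shows that $w$ is bounded.

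*Lower bound.* A point $k$ belongs to $\mathcal F_{V'}$ exactly when $\tau_{-V'}\in k^{-1}R\bar R$. The sets $k^{-1}R\bar R$ and $R\bar R=\bigcup_{V'}\tau_{V'}\bar R$ are open, dense, and invariant under right multiplication by $\bar R$. They intersect, so $k\in\mathcal F_{V'}$ for a nonempty open set of $V'$. Thus $w(k)>0$ for every $k$.

Each $w_{V'}$ is lower semicontinuous, and by Fatou's lemma so is $w$. Since $\mathcal F$ is compact, $w$ has a positive minimum.

Equation (C2) therefore lies between two positive multiples of $\varphi_\lambda(Y)$, with constants independent of $Y$. Averaging over $Y$ and using $\varphi_{w\lambda}=\varphi_\lambda$ for $w\in W_+$ proves the statement of Sec. II C.

## References

[1] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[2] I. A. Gruzberg, A. D. Mirlin, and M. R. Zirnbauer, Phys. Rev. B **87**, 125144 (2013).

[3] J. F. Karcher, N. Charles, I. A. Gruzberg, and A. D. Mirlin, Ann. Phys. **435**, 168584 (2021).

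[4] A. D. Mirlin, Y. V. Fyodorov, A. Mildenberger, and F. Evers, Phys. Rev. Lett. **97**, 046803 (2006).

[5] I. A. Gruzberg, A. W. W. Ludwig, A. D. Mirlin, and M. R. Zirnbauer, Phys. Rev. Lett. **107**, 086403 (2011).

[6] D. V. Savin, H.-J. Sommers, and Y. V. Fyodorov, JETP Lett. **82**, 544 (2005).

[7] R. Bondesan, D. Wieczorek, and M. R. Zirnbauer, Nucl. Phys. B **918**, 52 (2017).

[8] S. Mu, A. A. Saberi, and M. R. Zirnbauer, arXiv:2606.21679.

[9] M. Bocquet, D. Serban, and M. R. Zirnbauer, Nucl. Phys. B **578**, 628 (2000).

[10] J. F. Karcher, I. A. Gruzberg, and A. D. Mirlin, arXiv:2206.12226.

[11] S. S. Babkin, J. F. Karcher, I. S. Burmistrov, and A. D. Mirlin, arXiv:2306.09455.

[12] I. A. Gruzberg, N. Read, and S. Vishveshwara, Phys. Rev. B **71**, 245124 (2005).

[13] A. Altland, D. Bagrets, and A. Kamenev, Phys. Rev. B **91**, 085429 (2015).

[14] S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984).

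[15] I. C. Fulga, F. Hassler, A. R. Akhmerov, and C. W. J. Beenakker, Phys. Rev. B **83**, 155429 (2011).

[16] B. Béri, Phys. Rev. B **79**, 214506 (2009).

[17] N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[18] E. M. Opdam, Invent. Math. **98**, 1 (1989); N. Demni, SIGMA **4**, 075 (2008).

[19] A. W. Knapp, *Representation Theory of Semisimple Groups* (Princeton University Press, 1986).
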